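# Mass linear functions that generate noncontractible loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(M,\omega)$ be a symplectic toric manifold with torus $T$ and moment polytope $\Delta$. McDuff and Tolman showed that a circle in $T$ can contract in the Hamiltonian group only if its generator is a mass linear function on $\Delta$ with integer coefficients, and they asked whether this condition is sufficient. We show that it is not, for two different reasons. First, such a circle can have any prescribed finite order in $\pi_1(\mathrm{Ham}(M,\omega))$, and it need not contract even in the space of continuous self-maps of $M$. Second, there is a toric manifold with a circle that contracts in the Hamiltonian group of one toric symplectic form, and hence in the diffeomorphism group, but not in the Hamiltonian group of another toric form with the same fan. Thus no condition on the fan can describe the kernel of $\pi_1(T)\to\pi_1(\mathrm{Ham}(M,\omega))$. The proofs use Miller's theorem, the Segal conjecture, and the stable cohomotopy class of a moduli space of holomorphic spheres.

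## 1. Introduction

We first recall the definitions and state the two main theorems. The method is outlined in §1.1, and earlier work is discussed in §1.2.

Let $T=\mathfrak t/\ell$ be a torus, and let
$$\Delta=\Delta(\kappa)=\bigcap_{i=1}^N\{x\in\mathfrak t^*\mid\langle\eta_i,x\rangle\le\kappa_i\}$$
be a smooth (Delzant) polytope with primitive outward conormals $\eta_i\in\ell$. Its **chamber** $\mathcal C_\Delta$ is the set of $\kappa\in\mathbb R^N$ that give the same fan. The fan determines a smooth projective toric variety $M$, and each $\kappa\in\mathcal C_\Delta$ determines a $T$-invariant Kähler form $\omega_\kappa$ on $M$. We normalize it so that the sphere over an edge has area equal to the affine length of that edge.

Each $H\in\ell$ generates a loop $\Lambda_H$ in $T\subset \mathrm{Ham}(M,\omega_\kappa)$. Since $M$ is simply connected, this Hamiltonian group is the identity component of the symplectomorphism group.

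**Definition 1.1** ([MT1]). Let $c_\Delta(\kappa)$ be the center of mass of $\Delta(\kappa)$. An element $H\in\mathfrak t$ is **mass linear**, with **coefficients** $\beta_i$, if $\langle H,c_\Delta(\kappa)\rangle=\sum\beta_i\kappa_i$ for all $\kappa\in\mathcal C_\Delta$.

By [MT1, Proposition 1.22], if $\Lambda_H$ contracts in $\mathrm{Ham}(M,\omega_\kappa)$, then $H$ is mass linear with integer coefficients. In [MT1, Remark 1.31], McDuff and Tolman pose the converse, which they expected to hold at least for polytopes of dimension three.

**Question 1.2.** If $H\in\ell$ is mass linear with integer coefficients, does $\Lambda_H$ contract in $\mathrm{Ham}(M,\omega_\kappa)$?

A positive answer would compute the kernel of $\pi_1(T)\to\pi_1(\mathrm{Ham}(M,\omega_\kappa))$ from the fan. Our first theorem shows that the answer is negative, even if $H$ is multiplied by a fixed nonzero integer. Let $\mathrm{Map}(M,M)$ be the space of continuous self-maps of $M$, based at the identity.

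**Theorem 1.3.** *For every integer $q\ge2$ there are a smooth polytope $\Delta$ and a mass linear function $H\in\ell$ with integer coefficients such that:*

*(i) The order of $\Lambda_H$ in $\pi_1(\mathrm{Map}(M,M))$ is finite and divisible by $q$. In particular, $\Lambda_H$ does not contract in $\mathrm{Ham}(M,\omega_\kappa)$ for any $\kappa\in\mathcal C_\Delta$.*

*(ii) For some $\kappa\in\mathcal C_\Delta$ and some integer $k\geq 1$, the loop $\Lambda_{kH}$ has order exactly $q$ in $\pi_1(\mathrm{Ham}(M,\omega_\kappa))$.*

One might try to repair the criterion by adding topological conditions. The second theorem shows that this cannot be done.

**Theorem 1.4.** *There are a smooth polytope $\Delta$, an edge $\epsilon$ of $\Delta$, and a mass linear function $H\in\ell$ with coefficients in $\{0,\pm1\}$ such that:*

*(i) $\Lambda_H$ contracts in $\mathrm{Ham}(M,\omega_\kappa)$ for some $\kappa\in\mathcal C_\Delta$. In particular, it contracts in $\mathrm{Diff}(M)$.*

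*(ii) $\Lambda_H$ does not contract in $\mathrm{Ham}(M,\omega_\kappa)$ if $\kappa\in\mathcal C_\Delta$ is integral and $\epsilon$ has affine length $1$ in $\Delta(\kappa)$. Such $\kappa$ exist.*

**Corollary 1.5.** *The kernel of $\pi_1(T)\to\pi_1(\mathrm{Ham}(M,\omega))$ is not determined by the fan of $M$. It can be strictly smaller than the kernel of $\pi_1(T)\to\pi_1(\mathrm{Diff}(M))$.*

No invariant of Hamiltonian loops that is unchanged under deformation of the symplectic form can detect the loop in Theorem 1.4(ii).

**Remark 1.6.** The examples have large dimension. Those of Theorem 1.4 form an explicit sequence, of complex dimension $138m+8$, but our proof does not say how large $m$ must be. We also do not decide the weaker question of whether every mass linear $H\in\ell$ generates a loop of *finite order* in $\pi_1(\mathrm{Ham}(M,\omega_\kappa))$.

### 1.1. The method

All our examples are projectivized sums of line bundles $L_1,\dots,L_r$ over a toric base. A relation $\sum\gamma_i[L_i]=0$ in $K$-theory gives a mass linear function with integer coefficients. Its loop is stably trivial as a loop of bundle automorphisms, so any obstruction to contracting it is unstable.

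Consider the space $R$ of $r$-tuples of points in $\mathbb{CP}^\infty$ whose formal sum, with multiplicities $\gamma_i$, is zero. On $R$ the class $\sum\gamma_i[L_i]$ need not vanish. It does vanish on a Davis–Januszkiewicz space $Y$ that maps to $R$ and is approximated by toric manifolds. By Miller's theorem, the relevant unstable problem is the same over $Y$ as over $R$. This gives Theorem 1.3.

For Theorem 1.4 we add enough line bundles to make the loop smoothly trivial. We arrange that the original bundle, up to a twist, is the normal bundle of the locus swept out by spheres of minimal area. These spheres then remember its Euler class in stable cohomotopy. The Segal conjecture shows that this Euler class detects the loop.

### 1.2. Earlier work

Essential mass linear functions on smooth polytopes of dimension at most four are classified in [MT1, MT2]. McDuff [M3] proved that $H$ is mass linear exactly if the $M$-bundle over $S^2$ clutched by $\Lambda_H$ has the rational cohomology ring of a product, compatibly with the fibration. Shelukhin [Sh] and Viña [V] compared mass linearity with other characteristic numbers of this bundle. These invariants are rational or real, whereas ours are torsion.

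The problems of deciding when a circle action is noncontractible, and of comparing symplectic with smooth loops, are raised in [M2, §1]. We know of no earlier Hamiltonian circle action that contracts in the diffeomorphism group but not in the Hamiltonian group.

The idea that spheres of minimal area give bordism invariants which change under deformation of $\omega$ is due to McDuff [M1]. Seidel [Se] used such spheres in families, and Smith and Ward [SW] recently extended McDuff's invariant to simply connected manifolds. They find smooth loops with no symplectic representative, while Theorem 1.4 concerns the kernel of the map to $\pi_1(\mathrm{Diff})$.

Unstable bundles over Davis–Januszkiewicz spaces [DJ] were studied by Notbohm [N] through higher limits, and that point of view underlies §§4–5.

**Organization of the paper.** Section 2 treats projective bundles, and §3 constructs the bases. Theorem 1.3 is proved in §4. Section 5 computes with Euler classes, using a lemma from the Appendix. Theorem 1.4 is proved in §6. Sections 5 and 6 do not depend on §4.

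## 2. Basic ideas

In this section we describe the mass linear functions that come from relations in $K$-theory, and prove two elementary facts about their loops.

### 2.1. Notational conventions

Let $B$ be a smooth projective toric variety of complex dimension $n$. Let $L_1,\dots,L_r$ be holomorphic line bundles on $B$ with invariant metrics, and put $x_i=c_1(L_i)$. Let $E=\bigoplus L_i$, and let $M=\mathbb P(E)$ be the bundle of lines in $E$, with tautological bundle $\mathcal O_M(-1)$.

The variety $M$ is toric. For $a\in H^2(B;\mathbb R)$, the class $\lambda c_1(\mathcal O_M(1))+a$ is Kähler exactly if $\lambda>0$ and each $a-\lambda x_i$ is Kähler on $B$. Number the facets of the corresponding polytope $\Delta$ so that the first $r$ correspond to the coordinate hyperplanes of $E$. The functions $s_i=\kappa_i-\langle\eta_i,\cdot\rangle$, $i\le r$, map $\Delta$ onto the simplex $\{s_i\ge0,\ \sum s_i=\lambda\}$. The slice over $s$ is the moment polytope of $B$ for the class $a-\sum s_ix_i$.

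For $\gamma\in\mathbb Z^r$, let
$$\phi_\gamma(t)=\mathrm{diag}(t^{\gamma_1},\dots,t^{\gamma_r}),\qquad t\in S^1.$$
This loop of automorphisms of $E$ induces a loop $\Lambda_\gamma$ on $M$, whose generator is $H_\gamma=-\sum_{i\le r}\gamma_i\eta_i$.

Let $\Sigma$ be a $2$-sphere with base point $*$, and let $h\to\Sigma$ be the Hopf bundle. Clutching $E$ by $\phi_\gamma$ gives $E_\gamma=\bigoplus L_i\otimes h^{\gamma_i}$ over $B\times\Sigma$. Thus $P=\mathbb P(E_\gamma)$ is the $M$-bundle over $\Sigma$ clutched by $\Lambda_\gamma$. We identify $M$ with its fiber over $*$, and omit obvious pullbacks from the notation. The definition of $E_\gamma$ makes sense over any base, and since $(h-1)^2=0$,
$$[E_\gamma]-[E]=(h-1)\sum\gamma_i[L_i].\tag{2.1}$$

A smooth projective toric variety has the homotopy type of a complex with only even cells. Hence its group $K^{-1}$ vanishes and its Chern character is injective.

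**Definition 2.1.** We call $\gamma$ a **relation** if $\sum\gamma_i[L_i]=0$ in $K(B)$, or equivalently if $\sum\gamma_ix_i^k=0$ for all $k\ge0$.

### 2.2. Relations and their loops

**Lemma 2.2.** *If $\gamma$ is a relation, then $H_\gamma$ is mass linear, and $\langle H_\gamma,c_\Delta(\kappa)\rangle=-\sum_{i\le r}\gamma_i\kappa_i$.*

*Proof.* We must show that $\sum\gamma_is_i$ has integral zero over $\Delta$. The slice over $s$ has volume $\frac1{n!}\int_B(a-\sum s_jx_j)^n$. So it suffices to prove that
$$\sum_i\gamma_i\int s_i\Big(\sum_js_jx_j\Big)^k ds=0\quad\text{in }H^{2k}(B;\mathbb R)$$
for each $k$, where the integral is over the simplex. For a multi-index $\beta$ we have $\int s^\beta ds=\lambda^{|\beta|+r-1}\beta!/(|\beta|+r-1)!$. Therefore the $i$-th integral is $k!\,\lambda^{k+r}/(k+r)!$ times
$$\sum_{|\beta|=k}(\beta_i+1)x^\beta=\sum_{l=0}^kx_i^l\sum_{|\beta|=k-l}x^\beta .$$
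Multiplying by $\gamma_i$ and summing over $i$ gives zero. $\square$

**Lemma 2.3.** *If $\gamma$ is a relation, there are an integer $d\ge1$ and an invariant Kähler form $\omega$ such that $\Lambda_{d\gamma}$ contracts in $\mathrm{Ham}(M,\omega)$. If $r\ge n+1$, one can take $d=1$.*

*Proof.* Let $\mathcal G$ be the unitary gauge group of $E$, so that $\pi_1(\mathcal G)=\pi_2(\mathrm{Map}(B,BU(r)),E)$. Rationally $BU(r)$ is a product of Eilenberg–MacLane spaces, so this group is detected modulo torsion by the Chern classes of the clutched bundle. By (2.1), $\phi_\gamma$ has finite order $d$ in $\pi_1(\mathcal G)$. If $r\ge n+1$, then $\pi_1(\mathcal G)$ injects into $K^{-2}(B)$, because $U/U(r)$ is $2r$-connected. In that case $d=1$.

Choose a smooth disc $g:D^2\to\mathcal G$ with boundary $\phi_{d\gamma}$. A unitary connection $\nabla$ on $E$ induces one on $\mathcal O_M(1)$. Its Chern form $\Omega_\nabla$ is the Fubini–Study form on each fiber, and $g_z^*\Omega_\nabla=\Omega_{g_z^*\nabla}$. Let $\nabla_0$ be the Chern connection, and put
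$$\nabla_{z,s}=(1-s)\nabla_0+s\,g_z^*\nabla_0,\qquad (z,s)\in D^2\times[0,1].$$

Fix an invariant Kähler form $\omega_B$ on $B$. By compactness and Thurston's argument, the cohomologous forms $\Omega_{\nabla_{z,s}}+t\omega_B$ are all symplectic when $t$ is large. Moreover $\omega=\Omega_{\nabla_0}+t\omega_B$ is then an invariant Kähler form. We thus have a path from $\omega$ to $g_z^*\omega$ for each $z$, and it is constant for $z\in\partial D^2$.

Moser's argument with parameters gives diffeomorphisms $f_z$ with $f_z^*g_z^*\omega=\omega$ and with $f_z=\mathrm{id}$ for $z\in\partial D^2$. The disc $g_z\circ f_z$ contracts $\Lambda_{d\gamma}$. $\square$

A contraction of $\Lambda_\gamma$ in $\mathrm{Map}(M,M)$ gives a retraction $P\to M$. The next lemma, whose proof follows an argument of Blanchard [Bl], determines its effect on line bundles.

**Lemma 2.4.** *Let $\gamma$ be a relation and $\rho:P\to M$ a retraction. Then $\rho^*\mathcal O_M(1)\cong\mathcal O_P(1)$, and $\rho^*L\cong L$ for every line bundle $L$ on $B$.*

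*Proof.* Since $c(E_\gamma)=c(E)$, there is an $H^*(B)$-algebra homomorphism $\theta:H^*(M)\to H^*(P)$ taking $c_1(\mathcal O_M(1))$ to $c_1(\mathcal O_P(1))$. For $v\in H^2(M;\mathbb R)$, the classes $\rho^*v$ and $\theta(v)$ agree on the fiber. So $\rho^*v=\theta(v)+\delta(v)c_1(h)$ for a linear functional $\delta$. If $d=\dim_{\mathbb C}M$, then
$$0=(\rho^*v)^{d+1}=(d+1)\,\delta(v)\,c_1(h)\,\theta(v^d).$$
Hence $\delta$ vanishes on the Kähler cone, which is open. Thus $\rho^*=\theta$ on $H^2$, and this holds integrally because there is no torsion. $\square$

## 3. Toric manifolds that carry a given relation

Fix $\gamma\in\mathbb Z^r$ with $r\geq 2$ and $\sum\gamma_i=0$. In this section we construct the spaces $R$ and $Y$ of §1.1 and the toric manifolds that approximate $Y$.

**Definition 3.1.** A nonempty set $I\subset\{1,\dots,r\}$ is **neutral** if $\sum_{i\in I}\gamma_i=0$. Let $\mathcal N$ be the set of neutral sets, and let $\mathcal P$ be the set of partitions of $\{1,\dots,r\}$ into neutral blocks. For $\tau\in\mathcal P$, let $\mathcal N_\tau\subset\mathcal N$ be the set of nonempty unions of blocks of $\tau$.

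The finest common coarsening $\tau\vee\tau'$ of two elements of $\mathcal P$ lies in $\mathcal P$, and $\mathcal N_\tau\cap\mathcal N_{\tau'}=\mathcal N_{\tau\vee\tau'}$.

Regard $\mathbb{CP}^\infty=\mathbb P(\mathbb C[z])$ as a commutative monoid under multiplication of polynomials, with base point $[1]$. Define
$$R=\bigcup_{\tau\in\mathcal P}R_\tau\subset(\mathbb{CP}^\infty)^r,\qquad Y=\bigcup_{\tau\in\mathcal P}Y_\tau\subset(\mathbb{CP}^\infty)^{\mathcal N}.$$
Here $R_\tau$ consists of the points whose coordinates are constant on each block of $\tau$. The subspace $Y_\tau=(\mathbb{CP}^\infty)^{\mathcal N_\tau}$ consists of the points whose coordinates outside $\mathcal N_\tau$ equal the base point. These are unions of subcomplexes with the same intersection pattern:
$$R_\tau\cap R_{\tau'}=R_{\tau\vee\tau'},\qquad Y_\tau\cap Y_{\tau'}=Y_{\tau\vee\tau'}.\tag{3.1}$$

The formula $\mu(y)_i=\prod_{I\ni i}y_I$ defines a map $\mu:Y\to R$ that takes $Y_\tau$ to $R_\tau$. Let $L_i\to R$ be the pullback of $\mathcal O(1)$ from the $i$-th factor, and let $V=\bigoplus L_i$. We use the same letters for their pullbacks to any space over $R$. Finally, let $Y^m=Y\cap(\mathbb{CP}^m)^{\mathcal N}$. This is a finite complex with only even cells.

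**Proposition 3.2.** *For each $m\ge1$ there is a smooth projective toric variety $B_m\supset Y^m$, of complex dimension $m|\mathcal N|$, with holomorphic line bundles $L_i$ that restrict to the given bundles on $Y^m$ and for which $\gamma$ is a relation.*

*Proof.* We use the truncation argument of Bosio and Meersseman [BM]. Call a subset of $\mathcal N$ **allowed** if it lies in some $\mathcal N_\tau$. Singletons are allowed. In $(\mathbb{CP}^m)^{\mathcal N}$, let $D_I$ be the toric divisor on which the $I$-th polynomial has zero constant term.

Take the subsets $\sigma\subset\mathcal N$ that are not allowed, one at a time. If $\bigcap_{I\in\sigma}D_I$ is nonempty, blow it up and replace all the $D_I$ by their strict transforms. The result is a smooth projective toric variety $B_m$ in which all these intersections are empty.

The blowdown is an isomorphism over the open set of points $y$ for which $\{I\mid y\in D_I\}$ is allowed. This set contains $Y^m$. So $Y^m\subset B_m$, and the bundles $L_i=\bigotimes_{I\ni i}\mathcal O(D_I)$ restrict as required.

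Now consider the power series
$$\sum_i\gamma_i\exp\Big(\sum_{I\ni i}v_I\Big)$$
in variables $v_I$, $I\in\mathcal N$. It vanishes when the variables outside $\mathcal N_\tau$ are set to zero, because the terms then cancel within each block of $\tau$. Hence none of its monomials has allowed support. Substituting $v_I=[D_I]$ gives $\sum\gamma_i\,\mathrm{ch}(L_i)=0$. $\square$

## 4. Loops that do not contract topologically

This section is devoted to the proof of Theorem 1.3. Let $M_m=\mathbb P(V)\to B_m$. By Lemma 2.3, $\Lambda_\gamma$ has finite order in $\pi_1(\mathrm{Map}(M_m,M_m))$. The main step is a lower bound for this order.

**Proposition 4.1.** *Let $X\to R$ be a map from a finite complex. Suppose that $\xi=\sum\gamma_i[L_i]\in K(X)$ has finite order divisible by a prime power $p^a>1$. Then, for all large $m$, the order of $\Lambda_\gamma$ in $\pi_1(\mathrm{Map}(M_m,M_m))$ is divisible by $p^a$.*

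### 4.1. Descent from $Y$ to $R$

We use the following form of Miller's theorem [Mi], due to Friedlander and Mislin [FM]; see also [McG].

> *If $T'$ is a torus and $F$ is the $p$-completion of a simply connected finite complex, then the inclusion of the constant maps $F\to\mathrm{Map}(BT',F)$ is a weak equivalence.*

For a space $Z$ over $R$, let $\Gamma(Z)$ be the space of sections of the sphere bundle of $V\otimes\mathcal O(1)$ over $\mathbb P(V|_Z)$. Equivalently, $\Gamma(Z)$ is the monoid of fiberwise $S^1$-equivariant self-maps of the sphere bundle of $V|_Z$. We base it at the identity, and regard $\phi_\gamma$ as a loop in it.

Define $\widehat\Gamma(Z)$ in the same way, using the fiberwise $p$-completion [BK] of the sphere bundle of $V\otimes\mathcal O(1)$. If $Z$ is a finite complex, induction over cells gives
$$\pi_j\widehat\Gamma(Z)=\pi_j\Gamma(Z)\otimes\mathbb Z_p\qquad(j\ge1),$$
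and these are finitely generated $\mathbb Z_p$-modules.

The clutching construction gives the following description. The loop $\phi_{k\gamma}$ contracts in $\Gamma(Z)$ exactly if the tautological section over the fiber at $*$ extends to a section of the sphere bundle of
$$V\otimes\mathcal O(1)\longrightarrow\mathbb P(V_{k\gamma}|_{Z\times\Sigma}).\tag{4.1}$$
The same holds for $\widehat\Gamma(Z)$ and the completed sphere bundle.

**Lemma 4.2.** *The map $\mu^*:\widehat\Gamma(R)\to\widehat\Gamma(Y)$ is a weak equivalence.*

*Proof.* The functor $\widehat\Gamma$ takes unions of subcomplexes to homotopy pullbacks. By (3.1) and induction on the number of pieces, it suffices to treat each map $Y_\tau\to R_\tau$.

The blocks of $\tau$ belong to $\mathcal N_\tau$. Hence $\mu$, together with the coordinates $y_I$ for which $I\in\mathcal N_\tau$ is not a block, gives a map $Y_\tau\to R_\tau\times BT'$ that is an isomorphism on $\pi_2$. Here $T'$ is a torus. This map is a homotopy equivalence, and it commutes with the maps to $R_\tau$.

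Therefore $\widehat\Gamma(Y_\tau)$ is the space of sections of a fibration over $\mathbb P(V|_{R_\tau})$ with fiber $\mathrm{Map}(BT',(S^{2r-1})^\wedge_p)$. The map $\mu^*$ is induced by the fiberwise inclusion of the constant maps, so Miller's theorem applies. $\square$

**Proof of Proposition 4.1.** Put $k=p^{a-1}$, and suppose that the conclusion fails for infinitely many $m$. For each such $m$ there is an integer $d$, prime to $p$, such that $\Lambda_{dk\gamma}$ contracts in $\mathrm{Map}(M_m,M_m)$. This gives a retraction $\mathbb P(V_{dk\gamma})\to M_m$.

Pull back the tautological section by this retraction. By Lemma 2.4, the result is a nowhere zero section of $V\otimes\mathcal O(1)$ that extends the tautological one. Hence $\phi_{dk\gamma}$ contracts in $\Gamma(Y^m)$. Since $d$ is a unit in $\mathbb Z_p$, the loop $\phi_{k\gamma}$ contracts in $\widehat\Gamma(Y^m)$.

A tower of finitely generated $\mathbb Z_p$-modules has no $\lim^1$. So $\phi_{k\gamma}$ contracts in $\widehat\Gamma(Y)$. By Lemma 4.2 it contracts in $\widehat\Gamma(R)$, and therefore in $\widehat\Gamma(X)$. Thus the completed sphere bundle of (4.1) has a section over $Q=\mathbb P(V_{k\gamma}|_{X\times\Sigma})$.

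The $K$-theoretic Euler class of a bundle vanishes on its sphere bundle, and fiberwise completion induces an isomorphism on $K^*(-;\mathbb Z/p^j)$. It follows that the Euler class of $V\otimes\mathcal O(1)$ is divisible in $K(Q)$ by every power of $p$.

Put $\zeta=[\mathcal O(-1)]$. The module $K(Q)$ is free over $K(X\times\Sigma)$ on $1,\zeta,\dots,\zeta^{r-1}$, and $\prod(\zeta-L_ih^{k\gamma_i})=0$. Up to a unit, the Euler class is
$$\prod(\zeta-L_i)=\prod(\zeta-L_i)-\prod(\zeta-L_ih^{k\gamma_i})=k(h-1)\,\xi\,\zeta^{r-1}+\text{lower powers of }\zeta .$$
So $k\xi$ is divisible by every power of $p$ in the finitely generated group $K(X)$. Its order is then prime to $p$, contrary to the hypothesis. $\square$

### 4.2. Torsion classes of large order

**Lemma 4.3.** *For each $q\ge2$ there are $\gamma\in\mathbb Z^r$ with $\sum\gamma_i=0$, and a map from a finite complex $X$ to the corresponding space $R$, such that $\sum\gamma_i[L_i]\in K(X)$ has finite order divisible by $q$.*

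*Proof.* Let $X=S^{2j+1}/(\mathbb Z/q)$ be a lens space, and let $L$ be the line bundle of a faithful character. Then $q\,c_1(L)=0$, and $[L]-1$ has finite order.

For $j$ large, this order is divisible by $q^2$. To see this, pull back to $S^{2j+1}/(\mathbb Z/p)$ for a prime $p\mid q$. The reduced $K$-groups of these spaces are finite $p$-groups. By Atiyah [A], their inverse limit is $\widetilde R(\mathbb Z/p)\otimes\mathbb Z_p$, where $\widetilde R$ denotes the augmentation ideal of the representation ring. In this limit $[L]-1$ has infinite order.

Triangulate $X$ and order its vertices, so that $X$ is a subcomplex of a simplex $\Delta_N$. Let $\mathsf A$ be the free simplicial abelian group on the singular complex of $\mathbb{CP}^\infty$. A continuous map $f:X\to\mathbb{CP}^\infty$ defines a simplicial map $[f]:X\to\mathsf A$. By the Dold–Kan correspondence, the group of homotopy classes of simplicial maps $X\to\mathsf A$ is $\prod_kH^{2k}(X;\mathbb Z)$. The class of $[f]$ is the sequence of powers of $c_1(f^*\mathcal O(1))$.

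Let $f_1$ classify $L$, and let $f_2$ be constant. Then $q[f_1]-q[f_2]$ is homotopic to zero. Since $\mathsf A$ is a Kan complex, this map extends over $\Delta_N$. But a simplicial map $\Delta_N\to\mathsf A$ is just a singular $N$-chain. So there are integers $\gamma_3,\dots,\gamma_r$ and continuous maps $f_3,\dots,f_r:\Delta_N\to\mathbb{CP}^\infty$ such that, with $\gamma_1=q$ and $\gamma_2=-q$,
$$\sum_{i=1}^r\gamma_i[f_i]=0\quad\text{on }X .$$

This is an equality of chains on each simplex of $X$. If we group the indices according to the restrictions of the $f_i$ to a given simplex, every block is therefore neutral. Hence $\sum\gamma_i=0$, and $(f_1,\dots,f_r)$ maps $X$ to $R$. For $i\ge3$ the bundle $L_i$ is trivial on $X$, so $\sum\gamma_i[L_i]=q([L]-1)$. $\square$

**Proof of Theorem 1.3.** Take $\gamma$ from Lemma 4.3, and let $M=M_m$ and $H=H_\gamma$. By Proposition 3.2 and Lemma 2.2, $H$ is mass linear with integer coefficients. For $m$ large, part (i) follows by applying Proposition 4.1 to each prime power dividing $q$.

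By Lemma 2.3, $\Lambda_H$ has finite order $d$ in $\pi_1(\mathrm{Ham}(M,\omega_\kappa))$ for some $\kappa$. By (i), $q$ divides $d$. Part (ii) holds with $k=d/q$. $\square$

## 5. Euler classes in stable cohomotopy

For a Hermitian bundle $V\to Z$, let $\pi^V(Z)$ be the group of homotopy classes of sections of the bundle with fiber $\operatorname{colim}_j\Omega^{2j}S^{V_z\oplus\mathbb C^j}$. Here $S^{V_z}$ is the one-point compactification of $V_z$. The zero vectors define the **Euler class** $e(V)\in\pi^V(Z)$. A stable unitary isomorphism $\alpha:V'\to V$ induces $\alpha_*:\pi^{V'}(Z)\to\pi^V(Z)$. If $\alpha$ is an actual isomorphism, then $\alpha_*e(V')=e(V)$.

Throughout this section we take
$$\gamma=(1,1,1,1,-1,-1,-1,-1),$$
so that $|\mathcal N|=\binom84-1=69$. By (2.1) and Proposition 3.2, there is a stable isomorphism $\alpha:V_\gamma\to V$ over $Y^m\times\Sigma$. It is unique up to homotopy, because $K^{-1}(Y^m\times\Sigma)=0$. Our goal is the following result.

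**Proposition 5.1.** *For all large $m$, we have $\alpha_*e(V_\gamma)\ne e(V)$ in $\pi^V(Y^m\times\Sigma)$.*

### 5.1. An invariant for elementary abelian groups

Let $G$ be an elementary abelian $2$-group. Write $\widehat\pi$ for cohomotopy with coefficients in the $2$-completed sphere. In this subsection cohomology has coefficients in $\mathbb F_2$. We use two theorems of equivariant stable homotopy theory.

- *The Segal conjecture* [AGM, C]. For each representation $V$ of $G$, the natural map $\pi_j^G(S^V)\otimes\mathbb Z_2\to\widehat\pi^{\,V-j}(BG)$ is an isomorphism.
- *The tom Dieck splitting* [LMS, Ch. V]. For based $G$-complexes $Z$ there is a natural isomorphism
$$\pi_j^G(Z)\cong\bigoplus_{G'\subset G}\pi_j^s\big(E\overline G_+\wedge_{\overline G}Z^{G'}\big),\qquad\overline G=G/G'.$$

Let $z:Z\to S^0$ be a map from a connective spectrum that is zero in cohomology. Its cofiber has a unique class $U$ of degree zero that restricts nontrivially to $S^0$. The total Steenrod square has the form $\mathrm{Sq}\,U=U+\partial w(z)$, which defines $w(z)\in\prod_iH^i(Z)$. This invariant is additive, and $w(z\circ f)=f^*w(z)$. Taking $Z=S^3\wedge BG_+$ gives a homomorphism
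$$w:\widehat\pi^{-3}(BG)\to\prod_iH^i(BG).$$

Identify the characters of $G$ with $H^1(BG)$, and put $[\chi]=(1+\chi)^{-4}$. These series are linearly independent, since they are rational functions with distinct poles. Let $\mathcal B$ be their span.

Let $j:K^{-4}(BG)\to\widehat\pi^{-3}(BG)$ be the $J$-homomorphism. The cofiber of $j(y)$ is the Thom spectrum of $y$ over $S^4\wedge BG_+$. So $w(j(y))$ is the coefficient of the generator $\iota\in H^4(S^4)$ in the total Stiefel–Whitney class of $y$. If $\beta$ generates $\widetilde K(S^4)$, the total Chern class of $\chi\otimes\beta$ modulo $2$ is $1+\iota(1+\chi^2)^{-2}$. Thus
$$w\big(j(\chi\otimes\beta)\big)=[\chi].\tag{5.1}$$

**Lemma 5.2.** *The map $w$ takes values in $\mathcal B$. Moreover, let $V$ be a complex representation of $G$ with $V^G=0$, and let $\mathcal A\subset\mathcal B$ be spanned by the $[\chi]$ for which $\chi$ occurs in $V$. Then there is a homomorphism*
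$$\psi:\widehat\pi^{\,V-3}(BG)\to\mathcal B/\mathcal A\quad\text{with}\quad\psi(e(V)\,z)=w(z)+\mathcal A .$$
*It commutes with restriction to every subgroup that fixes no nonzero vector of $V$.*

*Proof.* By the two theorems above, $\widehat\pi^{-3}(BG)$ is the sum over $G'\subset G$ of the groups $\pi_3^s(B\overline G_+)\otimes\mathbb Z_2$. We compute $w$ on each summand.

An element of $\pi_3^s(B\overline G_+)$ is represented by a framed $3$-manifold $C$ with a principal $\overline G$-bundle $\widetilde C$. Its image in $\widehat\pi^{-3}(BG)$ is the Pontryagin–Thom class of $\widetilde C\times_GEG\to BG$. The total space is the covering of $C\times BG$ classified by
$$C\times BG\to B\overline G\times B\overline G\xrightarrow{+}B\overline G .$$
Hence this class is $\mathrm{tr}\circ f$, where $f:S^3\wedge BG_+\to B\overline G_+$ is induced by the displayed map and $\mathrm{tr}:B\overline G_+\to S^0$ is the transfer. There are three cases.

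- If $\overline G$ is trivial, the class comes from $\pi_3^s$. So $w$ is a constant, that is, a multiple of $[0]$.
- If $\overline G$ has rank at least two, then $\mathrm{tr}$ is a smash product of two transfers. It is therefore a composite of two maps that vanish in cohomology, and $w=0$.
- If $G'=\ker\chi$ with $\chi\neq0$, the cofiber of $\mathrm{tr}$ is $\Sigma\mathbb{RP}^\infty_{-1}$. So $w(\mathrm{tr})=\sum_{i\ge0}a^i$, where $a$ generates $H^1(B\overline G)$. Hence
$$w(\mathrm{tr}\circ f)=\langle a^3,[C]\rangle\sum_{i\geq 3}\binom i3\chi^{i-3}=\langle a^3,[C]\rangle\,[\chi].$$

This proves the first claim. It also shows that $w$ maps every summand with $V^{G'}\ne0$ into $\mathcal A$.

Multiplication by $e(V)^2$ is induced by the inclusion $S^0\to S^{V\oplus V}$. On a summand with $V^{G'}=0$, it is an isomorphism. If $V^{G'}\ne0$, the corresponding summand of $\pi_3^G(S^{V\oplus V})$ vanishes, because $(V\oplus V)^{G'}$ has real dimension at least four. Therefore
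$$e(V)^2:\widehat\pi^{-3}(BG)\to\widehat\pi^{\,2V-3}(BG)$$
is onto, and $w$ maps its kernel into $\mathcal A$.

Given $z'\in\widehat\pi^{\,V-3}(BG)$, choose $z$ with $e(V)z'=e(V)^2z$, and put $\psi(z')=w(z)+\mathcal A$. This is well defined and has the stated properties. $\square$

### 5.2. Comparison of the Euler classes

Label the eight indices $1,2,3,4,1',2',3',4'$, and write $V=V^+\oplus V^-$ accordingly. A set is neutral exactly if it has equally many primed and unprimed elements.

For $\tau\in\mathcal P$, let $U_\tau$ be the space of matrices $g=(g_{k'i})\in U(4)$ such that $g_{k'i}=0$ unless $i$ and $k'$ lie in the same block of $\tau$. Such a matrix consists of one unitary submatrix $g_b$ for each block $b$. The winding numbers of the functions $\det g_b$ identify $\pi_1(U_\tau)$ with $\mathbb Z^\tau$. If $\tau$ refines $\tau'$, then $U_\tau\subset U_{\tau'}$.

We will show that equality of the Euler classes contradicts the following lemma, which is proved in the Appendix.

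**Lemma 5.3.** *For each $\tau\in\mathcal P$, let $\widetilde U_\tau\to U_\tau$ be a connected covering corresponding to the subgroup $2\pi_1(U_\tau)$. The inclusions $U_\tau\subset U_{\tau'}$ cannot be lifted to maps $\widetilde U_\tau\to\widetilde U_{\tau'}$ that are compatible with composition.*

**Proof of Proposition 5.1.** Suppose that $\alpha_*e(V_\gamma)=e(V)$ for infinitely many $m$. We construct coverings and compatible lifts in three steps.

**Step 1: Global data.** For $Z\subset Y$, let $\mathrm{Iso}(Z)$ be the space of stable unitary isomorphisms $V_\gamma\to V$ over $Z\times\Sigma$ that are the identity over $Z\times *$. If it is nonempty, its set of components is a torsor under $K^{-3}(Z)$, and its fundamental group at any point is $K^{-4}(Z)$.

Let $\mathcal T(Z)$ be the space of sections that defines $\widehat\pi^{\,V}(Z\times\Sigma)$, subject to the condition that they equal $e(V)$ over $Z\times *$. We base it at $e(V)$, so that $\pi_i\mathcal T(Z)=\widehat\pi^{\,V-2-i}(Z)$. There is a map
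$$\Phi:\mathrm{Iso}(Z)\to\mathcal T(Z),\qquad\Phi(\alpha)=\alpha_*e(V_\gamma),$$
which commutes with restriction. It sends actual isomorphisms to the base point. At such an isomorphism, the map it induces on $\pi_1$ is $y\mapsto e(V)\,j(y)$.

Each $\mathrm{Iso}(Y^m)$ is nonempty and connected. By homotopy extension, there is a point $\alpha\in\mathrm{Iso}(Y)$. The group $\pi_0\mathcal T(Y^m)$ is a direct summand of $\widehat\pi^{\,V}(Y^m\times\Sigma)$. So by assumption $\Phi(\alpha)$ restricts to the base component of $\mathcal T(Y^m)$ for every $m$. The groups $\pi_1\mathcal T(Y^m)$ are finitely generated $\mathbb Z_2$-modules and have no $\lim^1$. Hence there is a path $\delta$ in $\mathcal T(Y)$ from the base point to $\Phi(\alpha)$. Fix $\alpha$ and $\delta$.

**Step 2: Local isomorphisms.** Let $G_\tau=(\mathbb Z/2)^{\mathcal N_\tau}$, so that $BG_\tau=(\mathbb{RP}^\infty)^{\mathcal N_\tau}\subset Y_\tau$. Over $BG_\tau$, the bundles $L_i$ with $i$ in a block $b$ are equal. They are associated with a character $\chi_b$ of $G_\tau$. These characters are distinct and nontrivial, because the blocks belong to $\mathcal N_\tau$. Lemma 5.2 therefore gives $\mathcal A_\tau\subset\mathcal B_\tau$, where $\mathcal A_\tau$ has basis $\{[\chi_b]\}_{b\in\tau}$, and a homomorphism
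$$\psi_\tau:\pi_1\mathcal T(BG_\tau)\to\mathcal B_\tau/\mathcal A_\tau .$$

Fix a unitary trivialization of $h\oplus h^{-1}$ that is standard at $*$. A matrix $g\in U_\tau$ gives an isomorphism $V^+\to V^-$ over $BG_\tau$, and hence an actual isomorphism
$$\alpha_g:\ V_\gamma=(V^+\otimes h)\oplus (V^-\otimes h^{-1})\cong V^+\otimes(h\oplus h^{-1})\cong V^+\oplus V^+\cong V .$$
This defines a map $U_\tau\to\mathrm{Iso}(BG_\tau)$. If $\tau$ refines $\tau'$, then $BG_{\tau'}\subset BG_\tau$, and for $g\in U_\tau$ the two isomorphisms $\alpha_g$ agree on $BG_{\tau'}$.

Consider a loop in $U_\tau$ that multiplies one row of $g_b$ by a unit complex number. It changes $\alpha_g$ by a rotation of a summand $\chi_b$ of $V$ and the opposite rotation of a summand $\chi_b\otimes h^{-1}$ of $V_\gamma$. By Bott periodicity its class in $K^{-4}(BG_\tau)$ is $\pm\chi_b\otimes\beta$. By (5.1), the composite
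$$\pi_1(U_\tau)\to K^{-4}(BG_\tau)\xrightarrow{w\circ j}\mathcal B_\tau\tag{5.2}$$
has image $\mathcal A_\tau$ and kernel $2\pi_1(U_\tau)$.

**Step 3: The coverings.** Let $c$ be a path in $\mathrm{Iso}(BG_\tau)$ from $\alpha$ to $\alpha_g$. The path $\delta$ followed by $\Phi(c)$ is a based loop in $\mathcal T(BG_\tau)$. Call $c$ **admissible** if $\psi_\tau$ vanishes on this loop.

Paths $c$ exist, because $K^{-3}(BG_\tau)=0$ by [A]. Changing $c$ by a loop $y$ changes the value of $\psi_\tau$ by $w(j(y))+\mathcal A_\tau$. By (5.1), $w\circ j$ maps onto $\mathcal B_\tau$. So admissible paths exist for every $g$, and any two differ by a loop $y$ with $w(j(y))\in\mathcal A_\tau$. Call them equivalent if $w(j(y))=0$.

Let $\widetilde U_\tau$ be the set of pairs consisting of a matrix $g\in U_\tau$ and an equivalence class of admissible paths ending at $\alpha_g$. Extending an admissible path along a path in $U_\tau$ keeps it admissible, because $\Phi$ is constant on actual isomorphisms. Thus $\widetilde U_\tau$ is a principal $\mathcal A_\tau$-covering of $U_\tau$ with monodromy (5.2). It is connected and corresponds to $2\pi_1(U_\tau)$.

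Finally, $\alpha$ and $\delta$ are defined over all of $Y$, and $w$, $j$ and $\psi$ commute with restriction. So restriction of paths defines maps $\widetilde U_\tau\to\widetilde U_{\tau'}$ that lift the inclusions and are compatible with composition. This contradicts Lemma 5.3. $\square$

## 6. Relationship to holomorphic spheres

We now show that a Hamiltonian contraction can force equality of the Euler classes considered in §5.

Let $\gamma$ be a relation among line bundles $L_1,\dots,L_r$ on a smooth projective toric variety $B$ of complex dimension $n$, and let $V=\bigoplus L_i$. For $k\ge1$, put
$$E=\mathbb C^k\oplus\big(V\otimes\mathcal O_{\mathbb{CP}^1}(-1)\big)\longrightarrow B\times\mathbb{CP}^1,\qquad M=\mathbb P(E).$$
Extend $\gamma$ by zero on the trivial summands. It is still a relation, so §2 applies with base $B\times\mathbb{CP}^1$. Let
$$M_0=\mathbb P(\mathbb C^k)=B\times\mathbb{CP}^1\times\mathbb{CP}^{k-1}\subset M,$$
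and let $A\in H_2(M)$ be the class of the middle factor.

**Proposition 6.1.** *Let $\omega$ be an invariant Kähler form on $M$ with integral class and with $\omega(A)=1$. If $\Lambda_\gamma$ contracts in $\mathrm{Ham}(M,\omega)$, then the stable isomorphism $\alpha:V_\gamma\to V$ satisfies $\alpha_*e(V_\gamma)=e(V)$ in $\pi^V(B\times\Sigma)$.*

*Proof.* Define bundles on $M$ and on $P=\mathbb P(E_\gamma)$ by
$$W=V\otimes\mathcal O_{\mathbb{CP}^1}(-1)\otimes\mathcal O_M(1),\qquad W_\gamma=V_\gamma\otimes\mathcal O_{\mathbb{CP}^1}(-1)\otimes\mathcal O_P(1).$$
Projection of the tautological line gives a transverse section of $W_\gamma$, whose zero set is $M_0\times\Sigma\subset P$.

**Step 1: The moduli space.** A holomorphic sphere in class $A$ projects to a point of $B$ and isomorphically to $\mathbb{CP}^1$. It is therefore given by a line subbundle of degree zero in $\mathcal O^k\oplus\mathcal O(-1)^r$, that is, by a constant line in $\mathbb C^k$. So these spheres are exactly the rulings of $M_0$. Their normal bundles are extensions of copies of $\mathcal O$ and $\mathcal O(-1)$, so they are regular.

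Since $\Lambda_\gamma$ acts by Kähler isometries, the fibers of $P\to\Sigma$ are Kähler. A Hamiltonian contraction gives a fiberwise symplectic trivialization $P\cong M\times\Sigma$ that is the identity over $*$. Let $\rho:P\to M$ be the resulting retraction. The complex structures of the fibers become a family $J_z$ of regular $\omega$-compatible complex structures on $M$, indexed by $z\in\Sigma=\partial D^3$. Extend it to a generic family of compatible almost complex structures over $D^3$, radially constant near the boundary.

Let $\mathcal M$ be the space of pairs consisting of a point $z\in D^3$ and a $J_z$-holomorphic $A$-sphere with one marked point. Because $A$ has the least positive area, these spheres are simple and cannot bubble. By [MS, Chs. 3–5], $\mathcal M$ is a compact manifold with boundary. Its evaluation map
$$\mathrm{ev}:\mathcal M\to M\times D^3$$
restricts on $\partial\mathcal M$ to the embedding of $M_0\times\Sigma$ in $P$.

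**Step 2: Its stable normal bundle.** Let $\pi:\mathcal U\to\mathcal M$ be the universal curve. Let $\sigma$ be its marked section, $T^v$ its vertical tangent bundle, and $F:\mathcal U\to M$ the universal map. Write $\pi_!:K(\mathcal U)\to K(\mathcal M)$ for the index of the fiberwise Cauchy–Riemann operator.

Deform the linearized operators linearly to their complex linear parts. This gives a stable complex structure on $\nu=\mathrm{ev}^*T(M\times D^3)-T\mathcal M$. Over $\partial\mathcal M$ the operators are already complex linear and surjective, so there we obtain the complex normal bundle $W_\gamma$ of $M_0\times\Sigma$.

The infinitesimal automorphisms of the marked spheres have class $\pi_!T^v-\sigma^*T^v$. Also the bundles $(TM,J_z)$ can be identified with one another continuously over $D^3$. Therefore
$$[\nu]=(\sigma^*-\pi_!)\big(F^*TM-T^v\big)\in K(\mathcal M).\tag{6.1}$$

We claim that $F^*T\mathbb{CP}^1\cong T^v$. Let $s\in H^2(\mathcal U;\mathbb Z)$ be dual to $\sigma$, and put $l=\sigma^*c_1(T^v)$. Then $H^*(\mathcal U)$ is free over $H^*(\mathcal M)$ on $1$ and $s$, with $s^2=ls$ and $c_1(T^v)=2s-l$. The generator of $H^2(\mathbb{CP}^1)$ pulls back to $s+b$ for some $b\in H^2(\mathcal M)$. Its square is zero, so $l=-2b$. Hence $c_1(T^v)=2(s+b)$, which proves the claim.

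By the Euler sequence,
$$[TM]=[T\mathbb{CP}^1]+[W]+\big([TB]+k[\mathcal O_M(1)]-1\big).$$
The first term cancels $T^v$ in (6.1). The last term is an integer combination of line bundles of degree zero on $A$. On $\mathcal U$ such line bundles are pulled back from $\mathcal M$, so $\sigma^*-\pi_!$ annihilates them. Finally, $W$ is a sum of line bundles of degree $-1$ on $A$, so $\pi_!F^*W=0$. Thus $[\nu]=\mathrm{ev}^*[W]$.

**Step 3: The Pontryagin–Thom class.** Choose a stable complex isomorphism $\nu\cong\mathrm{ev}^*W$. The Pontryagin–Thom construction applied to $\mathrm{ev}$ then gives a class
$$\Theta\in\pi^W(M\times D^3).$$

By Lemma 2.4, $\rho^*W\cong V\otimes\mathcal O_{\mathbb{CP}^1}(-1)\otimes\mathcal O_P(1)$. So (2.1) gives a stable isomorphism $\alpha':W_\gamma\to\rho^*W$ over $P$. Since $K^{-1}(M_0\times\Sigma)=0$, its restriction to $\partial\mathcal M$ is homotopic to the isomorphism chosen above. The Pontryagin–Thom class of a transverse zero set is the Euler class. Hence
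$$\Theta|_P=\alpha'_*e(W_\gamma).$$

Because $K^{-1}(M)=0$, this class restricts to $e(W)$ on the fiber over $*$. Because $D^3$ is contractible, $\Theta$ is pulled back from that fiber. Therefore
$$\alpha'_*e(W_\gamma)=\rho^*e(W)=e(\rho^*W).$$
Now restrict to $B\times\{\mathrm{pt}\}\times\{\mathrm{pt}\}\times\Sigma\subset M_0\times\Sigma$. There $W_\gamma\cong V_\gamma$ and $\rho^*W\cong V$, and $\alpha'$ is homotopic to $\alpha$ since $K^{-1}(B\times\Sigma)=0$. This gives the stated equality. $\square$

**Proof of Theorem 1.4.** Let $\gamma=(1,1,1,1,-1,-1,-1,-1)$, and choose $m$ as in Proposition 5.1. Apply the construction of this section with $B=B_m$ and $k=n=69m$. Let $H=H_\gamma$, and let $\epsilon$ be the edge corresponding to an invariant ruling of $M_0$.

By Lemma 2.2, $H$ is mass linear with coefficients in $\{0,\pm1\}$. The bundle $E$ has rank $n+8$ over a base of complex dimension $n+1$. So Lemma 2.3 gives (i).

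Suppose that $\kappa$ is integral and that $\epsilon$ has length $1$. Then $[\omega_\kappa]$ is integral and $\omega_\kappa(A)=1$. If $\Lambda_H$ contracted in $\mathrm{Ham}(M,\omega_\kappa)$, Proposition 6.1 would give $\alpha_*e(V_\gamma)=e(V)$ over $B_m\times\Sigma$, and hence over $Y^m\times\Sigma$. This contradicts Proposition 5.1.

To find such a $\kappa$, choose an integral class $a$ on $B_m$ such that $a$ and all the classes $a-c_1(L_i)$ are Kähler. By §2.1, the class
$$c_1(\mathcal O_M(1))+a+c_1(\mathcal O_{\mathbb{CP}^1}(1))$$
is Kähler. It is integral and takes the value $1$ on $A$. $\square$

## Appendix A. Square roots of determinants

We prove the elementary lemma used in §5.2.

**Proof of Lemma 5.3.** Suppose that compatible lifts exist. For a neutral set $b$, let $\tau_b$ be the coarsest partition that has $b$ as a block. Choose a continuous square root $s_b$ of $\det g_b$ on $\widetilde U_{\tau_b}$, and pull it back to $\widetilde U_\tau$ for every $\tau$ that refines $\tau_b$. These functions are compatible with all the lifts. For each $\tau$, the functions $s_b$ with $b\in\tau$ identify $\widetilde U_\tau$ with the space of matrices in $U_\tau$ together with a square root of each block determinant. Write $s$ for the chosen square root of the full determinant.

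A permutation $\sigma\in S_4$ determines a partition into the pairs $\{i,\sigma(i)'\}$. In the corresponding covering, let $p_\sigma$ be the point over the permutation matrix at which all four functions $s_{\{i,\sigma(i)'\}}$ equal $1$. Put $m_\sigma=s(p_\sigma)$, so that $m_\sigma^2=\operatorname{sgn}\sigma$.

Let $b=\{i,j,k',l'\}$, with complement $b^c$. The square of $s/(s_bs_{b^c})$ is constant on the connected space $\widetilde U_{\tau_b}$, so this quotient is itself constant. Similarly, $s_b/(s_{\{i,k'\}}s_{\{j,l'\}})$ is constant on the covering for the partition $\{\{i,k'\},\{j,l'\},b^c\}$.

Hence, among permutations taking $\{i,j\}$ to $\{k,l\}$, the number $s_b(p_\sigma)$ depends only on the restriction of $\sigma$ to $\{i,j\}$. Likewise $s_{b^c}(p_\sigma)$ depends only on its restriction to the other two indices. It follows that
$$c(ij;kl)=\frac{m_\sigma}{m_{\sigma\circ(ij)}},\qquad\text{where }\sigma(i)=k,\ \sigma(j)=l,$$
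is independent of the choice of $\sigma$. It satisfies $c(ij;kl)^2=-1$ and $c(ij;lk)=c(ij;kl)^{-1}$.

Define
$$d(kl)=c(12;kl)\,c(23;kl)\,c(31;kl).$$
Then $d(kl)^2=-1$, and so $d(lk)=d(kl)^{-1}=-d(kl)$.

Now let $n\ne k,l$, and denote a permutation by its first three values. Using in each factor a permutation that maps $\{1,2,3\}$ onto $\{k,l,n\}$, we find
$$d(kl)=\frac{m_{kln}\;m_{nkl}\;m_{lnk}}{m_{lkn}\;m_{nlk}\;m_{knl}} .$$
The right side is invariant under cyclic permutation of $k,l,n$. Thus $d(kl)=d(ln)$ whenever $k,l,n$ are distinct. In particular,
$$d(34)=d(23)=d(12)=d(24)=d(43)=-d(34).$$
This is impossible, since $d(34)\ne0$. $\square$
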